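# Heavy sets and non-contractible orbits: a short proof with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a heavy subset of a closed $\lambda$-monotone symplectic manifold $M^{2m}$. Kawasaki proved that the capacity $C(M,X,R;e)$, which detects non-contractible 1-periodic orbits, is at most $2\sum R_i|e_i|+\max\{0,\lambda(m+n)\}$. We give a one-page proof by applying the intermediate value theorem to the spectral invariant of one explicit family of Hamiltonians. The proof gives the better bound $\sum R_i|e_i|$. Two short complements show that this bound is sharp and that monotonicity is unnecessary. This proves Kawasaki's conjectured formula for heavy sets.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2m$. Write $S^1=\mathbb R/\mathbb Z$ and $T^n=\mathbb R^n/\mathbb Z^n$. For $R\in(\mathbb R_{>0})^n$ and $e\in\mathbb Z^n$, put
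$$I_R^n=\{p\in\mathbb R^n:|p_i|<R_i\text{ for all }i\},\qquad E=\sum_{i=1}^nR_i|e_i|.$$
We give $M\times I_R^n\times T^n$ the coordinates $(x,p,q)$ and the form $\omega+\sum dp_i\wedge dq_i$. Our sign convention is $\iota_{X_H}\omega=-dH$, so that $\dot q=\partial_pH$ and $\dot p=-\partial_qH$. A loop has *class $(0,e)$* if its $x$-component is contractible and its $q$-component has winding vector $e$.

Let $X\subset M$ be compact. The capacity $C(M,X,R;e)$ is the infimum of all $\kappa>0$ with the following property: every $F\in C_c^\infty(S^1\times M\times I_R^n\times T^n)$ with $F\ge\kappa$ on $S^1\times X\times\{0\}\times T^n$ has a 1-periodic orbit of class $(0,e)$. It is a special case of the relative capacity of Biran, Polterovich and Salamon [BPS].

### Previous results

The manifold $M$ is *$\lambda$-monotone* if $[\omega]=\lambda c_1$ on $\pi_2(M)$, where $\lambda\in\mathbb R$. Heavy sets, introduced by Entov and Polterovich [EP], are recalled in Section 2.

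**Theorem** (Kawasaki [Ka, Theorem 1.5]). *If $M$ is $\lambda$-monotone and $X\subset M$ is heavy, then*
$$C(M,X,R;e)\le 2E+\max\{0,\lambda(m+n)\}.$$

Without monotonicity, Kawasaki obtained an orbit of period *at most* 1 for autonomous $F$, with threshold $2E$ [Ka, Theorem 5.1]. He conjectured that $C(M,X,R;e)=E$ for all $n$-stably non-displaceable $X$, a class that contains the heavy sets [Ka, Conjecture 1.3].

Sharp thresholds are known for cotangent disc bundles [BPS, We]. Kawasaki and Orita [KO] proved the conjecture for $n=1$ and the standard Lagrangian torus $X$ in $M=T^{2m}$. Ishiguro [Is] proved related sharp results for surfaces and their products with symplectically aspherical manifolds. These four papers compute filtered Floer homology in non-contractible classes. To my knowledge, Kawasaki's is the only previous proof for general heavy sets.

### What is new

**Theorem 1.** *Let $X$ be a heavy subset of a closed connected symplectic manifold $M$. Every $F\in C_c^\infty(S^1\times M\times I_R^n\times T^n)$ with $F\ge E$ on $S^1\times X\times\{0\}\times T^n$ has a 1-periodic orbit of class $(0,e)$.*

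**Corollary 2.** *If $X$ is heavy, then $C(M,X,R;e)=\sum_{i=1}^nR_i|e_i|$.*

Section 3 proves Theorem 1 when the group $\omega(\pi_2(M))$ is discrete. This includes every $\lambda$-monotone manifold, since then $\omega(\pi_2(M))\subset\lambda\mathbb Z$. **Sections 2 and 3 therefore prove Kawasaki's theorem in full**, in both of its formulations [Ka, Theorems 1.5 and 1.6]. Section 4 removes the discreteness assumption and proves Corollary 2. We do not address the conjecture for sets that are not heavy.

### Comparison with the earlier proof

Following Irie [Ir] and Kawasaki, we turn orbits of class $(0,e)$ into contractible ones by means of an auxiliary Hamiltonian that equals $-e\cdot p$ on the support of $F$. The difficulty is that, after compactification, the auxiliary Hamiltonian has contractible orbits of its own. One of these, with some capping, might carry the spectral invariant.

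Kawasaki estimates the action of such a carrier. He constructs a special Morse function on the torus, excludes short orbits by Yorke's estimate, and perturbs by a cut-off Morse function on $M$. He then controls the capping by Conley–Zehnder indices and monotonicity, which produces the term $\lambda(m+n)$. Finally he removes the auxiliary Hamiltonian again, which produces the factor 2.

We replace all of these steps by one observation: *the auxiliary Hamiltonian can be translated in $p$.* On the support of $F$ it is linear, so translation only subtracts a constant and leaves the dynamics unchanged. The actions of the unwanted orbits stay in a fixed null set, while heaviness forces the spectral invariant to move. Hence there must be another orbit.

The principle that a continuous action selector cannot move inside a null set is classical; see for example [Sc]. It is also used in [Ka, Section 5], but with a deformation that switches $F$ on gradually and so loses control of the period.

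## 2. Standard facts on spectral invariants

Let $(N,\Omega)$ be a closed connected symplectic manifold and let $G\in C^\infty(S^1\times N)$. The spectrum $\operatorname{Spec}(G)$ is the set of actions
$$\int_0^1G(t,z(t))\,dt-\int_{D^2}w^*\Omega,$$
where $z$ is a contractible 1-periodic orbit of $G$ and $w$ is a disc bounding $z$. We call $G$ *non-degenerate* if all its contractible 1-periodic orbits are non-degenerate.

For a non-zero quantum homology class $a$, let $c(a,G)$ be the Oh–Schwarz spectral invariant. Put $c(G)=c([N],G)$, where $[N]$ is the unit. A non-empty closed set $Y\subset N$ is *heavy* if there is a non-zero idempotent $a$ such that
$$\lim_{k\to\infty}\frac{c(a,kg)}{k}\ge\min_Y g\qquad\text{for all }g\in C^\infty(N).$$
This is the definition of [EP]. The definition in [Ka] also tests time-dependent functions, so it implies this one.

We use the following published facts. For (F1) and (F2), see [Oh] or [MS, Theorem 12.4.4].

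* **(F1)** $c(0)=0$ and $c(G)-c(H)\le\max(G-H)$. In particular, $c$ is monotone and $C^0$-continuous, and $c(G)\le\max G$.
* **(F2)** $c(a*b,G\#H)\le c(a,G)+c(b,H)$, where $(G\#H)_t=G_t+H_t\circ(\phi_G^t)^{-1}$.
* **(F3)** $c(G)\in\operatorname{Spec}(G)$ if $\Omega(\pi_2(N))$ is discrete [Oh, Theorem II], or if $G$ is non-degenerate [Us, Theorem 1.4 and Corollary 1.5].
* **(F4)** A meridian of a symplectic 2-torus is heavy, and a product of heavy sets is heavy [EP, Sections 1.1 and 1.3].

Fact (F4) plays the same role here as in [Ka]. As in [Ka] and [EP], we work throughout under the convention that spectral invariants, with their standard properties, are defined on $M$ and on its products with tori. This is classical for $\lambda$-monotone $M$ with $\lambda\ge0$, and in general it rests on virtual techniques.

We need heaviness only in the following familiar form.

**Lemma 3.** *If $Y\subset N$ is heavy, then $c(G)\ge\min_{S^1\times Y}G$ for every $G$.*

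*Proof.* Let $g\in C^\infty(N)$ satisfy $g\le G_t$ for all $t$. Since $kg=0\#g\#\cdots\#g$, facts (F2) and (F1) give $c(a,kg)\le c(a,0)+k\,c(G)$. Dividing by $k$ and letting $k\to\infty$ gives $\min_Yg\le c(G)$. Such functions $g$ uniformly approximate the continuous function $\min_tG_t$. ∎

## 3. The proof

We prove Theorem 1 assuming that $\omega(\pi_2(M))$ is discrete. If $e=0$, a constant orbit outside the support of $F$ suffices. So let $e\ne0$, and hence $E>0$.

**The family.** Let $P\subset I_R^n$ be the projection of $\operatorname{supp}F$ to the $p$-coordinate. It is compact, so $b=\max_{p\in P}|e\cdot p|<E$. Put $S=\max F>0$. Choose $h\in C_c^\infty(\mathbb R)$ with
$$h(u)=-u\ \text{ for $u$ near }[-b,\,b+S],\qquad \max h<E.$$
For example, multiply $-u$ by a $[0,1]$-valued cut-off function supported in $(-E,\infty)$.

Take $L>2\max_iR_i$ with $\operatorname{supp}h\subset(-L/2,L/2)$, and regard $h$ as a function on $\mathbb R/L\mathbb Z$. Extend $F$ by zero to the closed symplectic manifold
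$$N=M\times(\mathbb R/L\mathbb Z)^n\times T^n,$$
which has the same spherical periods as $M$. The set $Y=X\times\{0\}\times T^n$ is the product of $X$ with $n$ meridians, so it is heavy in $N$ by (F4).

For $s\in[0,S]$ define
$$G_s(t,x,p,q)=h(e\cdot p+s)+F(t,x,p,q+te).$$
This is a smooth function on $S^1\times N$ because $e\in\mathbb Z^n$. With $K=M\times P\times T^n$, we have
$$G_s=F(t,x,p,q+te)-e\cdot p-s\qquad\text{near }K, \tag{1}$$
$$G_s=h(e\cdot p+s)\qquad\text{on }N\setminus K. \tag{2}$$

**Step 1: the spectral invariant moves.** On $S^1\times Y$ we have $G_0\ge E$, since $h(0)=0$. On the other hand, $G_S<E$ everywhere: on $K$, formula (1) gives $G_S\le-e\cdot p\le b$, and off $K$, formula (2) gives $G_S\le\max h$. By (F1) and Lemma 3,
$$c(G_S)<E\le c(G_0). \tag{3}$$

**Step 2: some $G_s$ has a contractible 1-periodic orbit in $K$.** By (2), a trajectory of $G_s$ through a point outside $K$ has the form
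$$t\mapsto\bigl(x,\;p,\;q+t\,h'(e\cdot p+s)\,e\bigr),$$
and it stays outside $K$ for all time. As $e\neq0$, it is a contractible loop only if $h'(e\cdot p+s)=0$. In that case it is constant, and its action with any capping lies in
$$\Sigma=\{\text{critical values of }h\}+\omega(\pi_2(M)).$$
The set $\Sigma$ does not depend on $s$. It has measure zero, by Sard's theorem and the countability of $\omega(\pi_2(M))$.

By (3) and the intermediate value theorem, there is an $s$ with $c(G_s)\notin\Sigma$. By (F3), $c(G_s)$ is the action of a contractible 1-periodic orbit of $G_s$. This orbit must lie in $K$.

**Step 3: return to $F$.** Let $(x(t),p(t),q(t))$ be a contractible 1-periodic orbit of $G_s$ in $K$, and put
$$z(t)=\bigl(x(t),\,p(t),\,q(t)+te\bigr)\in M\times I_R^n\times T^n.$$
By (1), the term $-e\cdot p-s$ affects Hamilton's equations only by adding $-e$ to $\dot q$. The shift by $te$ cancels this, so $z$ is a 1-periodic orbit of $F$. The loops $x$ and $q$ are contractible, so $z$ has class $(0,e)$. ∎

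This completes the proof of Kawasaki's theorem.

## 4. Two complements

### Theorem 1 without discreteness

Discreteness was used only to apply (F3) in Step 2. We recover the conclusion of that step by approximation.

Put
$$H(x,p,q)=h(e\cdot p),\qquad \widetilde F(t,x,p,q)=F(t,x,p,q+te),\qquad \tau_s(x,p,q)=\Bigl(x,\,p+\frac{se}{e\cdot e},\,q\Bigr).$$
Each $\tau_s$ is a symplectomorphism of $N$, and $G_s=H\circ\tau_s+\widetilde F$. Choose non-degenerate Hamiltonians $H^k\in C^\infty(S^1\times N)$ converging to $H$ in $C^\infty$, and set
$$G^k_s=H^k\circ\tau_s+\widetilde F.$$
By (3) and continuity, $c(G^k_S)<c(G^k_0)$ for all large $k$.

Fix such a $k$. We claim that for some $s_k\in[0,S]$, the Hamiltonian $G^k_{s_k}$ has a contractible 1-periodic orbit $z_k$ that meets $K$. Suppose not. Then, for every $s$, all contractible 1-periodic orbits of $G^k_s$ lie in the open set $N\setminus K$, where $G^k_s=H^k\circ\tau_s$. So $G^k_s$ is non-degenerate, and (F3) gives
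$$c(G^k_s)\in\operatorname{Spec}(H^k\circ\tau_s)=\operatorname{Spec}(H^k).$$
The last set is countable, because $H^k$ has finitely many contractible 1-periodic orbits. This is impossible, since $s\mapsto c(G^k_s)$ is continuous and non-constant.

By the Arzelà–Ascoli theorem, we may pass to a subsequence along which $s_k\to s$ and $z_k$ converges uniformly to a 1-periodic orbit of $G_s$. The limit is contractible and meets the compact set $K$. It therefore lies in $K$, because trajectories outside $K$ stay outside for all time. Step 3 now applies. ∎

### Proof of Corollary 2

Theorem 1 gives $C(M,X,R;e)\le E$, which settles the case $e=0$. For $e\ne0$ and $0<\kappa<E$, we construct a Hamiltonian that equals $\kappa$ on $\{p=0\}$ and has no 1-periodic orbit of class $(0,e)$.

Choose $v\in I_R^n$ with $e\cdot v>\kappa$. Write each $p\in\mathbb R^n$ uniquely as $p=rv+y$ with $r\in\mathbb R$ and $y\in e^\perp$. Choose $g\in C_c^\infty((-1,1))$ with $g(0)=\kappa$ and $g'<e\cdot v$ everywhere. Let $\beta\colon e^\perp\to[0,1]$ be a bump function with $\beta(0)=1$, and put
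$$f(p)=g(r)\beta(y).$$
The segment from $-v$ to $v$ lies in $I_R^n$, so $f$ has compact support in $I_R^n$ if the support of $\beta$ is small enough. Moreover,
$$v\cdot\nabla f=g'(r)\beta(y)<e\cdot v,$$
so $\nabla f$ never equals $e$.

The trajectories of $F=f(p)$ are $t\mapsto(x,p,q+t\nabla f(p))$, and none of them is a 1-periodic orbit of class $(0,e)$. Hence $C(M,X,R;e)\ge\kappa$. Letting $\kappa\to E$ finishes the proof. ∎
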